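# Semilinear heat equations of Osgood type and beyond: a characterisation of existence without sign restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:\mathbb R\to\mathbb R$ be locally Lipschitz and non-decreasing, with $f(0)=0$. We determine exactly when $u_t=\Delta u+f(u)$ has a local integral solution for every datum in $L^q(\mathbb R^n)$, and exactly when it has a global one, with no restriction on the sign of the solution. The criteria couple the behaviour of $f$ at $+\infty$ and $-\infty$: arbitrarily fast growth at one end is harmless precisely when an explicit integral diverges at the other. In particular, every odd $f$ admits local solutions for all data, and for odd $f$ the Osgood condition does guarantee global solutions. These can be taken continuous in $L^q$, for all such $f$, if and only if $(n-2)q\le n$.

## 1. Introduction

This paper concerns the solvability on $\mathbb R^n$, $n\ge1$, of
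$$u_t=\Delta u+f(u),\qquad u(0)=u_0, \tag{1.1}$$
where

- **(H1)** $u_0\in L^q(\mathbb R^n)$ with $1\le q<\infty$;
- **(H2)** $f:\mathbb R\to\mathbb R$ is locally Lipschitz and non-decreasing, and $f(0)=0$.

Put $p=1+2q/n$, and $f_\pm(s)=|f(\pm s)|$ for $s\ge0$. All solutions of $\dot v=f(v)$ are global exactly when both $g=f_+$ and $g=f_-$ satisfy the Osgood condition
$$\int_1^\infty\frac{ds}{1+g(s)}=\infty. \tag{O}$$
By comparison, (1.1) is then globally solvable for bounded data. Laister, Robinson and Sierżęga [9] asked whether this persists for data in $L^q$, and found Osgood nonlinearities for which even local existence fails. With Vidal-López [10] they later showed that all non-negative data have non-negative local solutions bounded in $L^q$ if and only if $g=f_+$ satisfies
$$\limsup_{s\to\infty}\frac{g(s)}{s^p}<\infty\quad(q>1),\qquad \int_1^\infty\frac{g(s)}{s^{2+2/n}}\,ds<\infty\quad(q=1). \tag{G$_q$}$$
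(For $q=1$ their formulation is equivalent to this one by (2.1) below.)

These non-existence theorems concern non-negative solutions. Unbounded solutions need not obey the maximum principle, so the question remains whether (1.1) has any solution at all. We answer it for every $f$ satisfying (H2).

Let $S(t)$ be the heat semigroup and $\mathcal GF(t)=\int_0^tS(t-s)F(s)\,ds$. Let $\mathcal X_T$ consist of the functions $F_1+F_2$ with $\int_0^T(\|F_1\|_1+\|F_2\|_\infty)\,dt<\infty$. It contains $L^1(0,T;L^r)$ for every $r\ge1$.

**Definition 1.1.** We call $u$ an *integral solution* on $[0,T]$ if $f(u)\in\mathcal X_T$ and
$$u(t)=S(t)u_0+\mathcal Gf(u)(t),\qquad 0\le t\le T.$$
It is an *$L^q$ solution* if also $u\in C([0,T];L^q)$. A solution is *local* if it exists for some $T>0$, and *global* if it is a solution for every $T$. It is *almost classical* if there is a closed null set of times $J$ such that $u$ is bounded and classical on $\mathbb R^n\times I$ for every compact time interval $I$ disjoint from $J$.

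Absolute convergence of $\mathcal Gf(u)$ already makes $f(u)$ locally integrable on $\mathbb R^n\times[0,T)$. The role of $\mathcal X_T$ is to control spatial infinity.

The answer involves the following divergence condition, which we call $(\mathrm D_q)$:
$$\begin{array}{ll}
\displaystyle\int_1^\infty g(s)s^{-2-2/n}\,ds=\infty &\text{if } q=1,\\[2mm]
\displaystyle\limsup_{s\to\infty}\,g(s)s^{-p}=\infty &\text{if } q>1,\ n\le2,\\[2mm]
\displaystyle\int_1^\infty\big(g(s)s^{-p}\big)^{\frac n{n-2}}\frac{ds}s=\infty &\text{if } n\ge3,\ 1<q<\frac n{n-2},\\[2mm]
\displaystyle\limsup_{s\to\infty}\,g(s)s^{-q}=\infty &\text{if } n\ge3,\ q\ge\frac n{n-2}.
\end{array}$$
Our main result, Theorem 6.1, says the following for all $n$ and $q$.

- Every datum has a local integral solution if and only if $f_+$ and $f_-$ both satisfy $(\mathrm G_q)$ or both satisfy $(\mathrm D_1)$.
- Every datum has a global integral solution if and only if, for each choice of sign, $f_\pm$ satisfies $(\mathrm G_q)$ and (O), or $f_\mp$ satisfies $(\mathrm D_1)$.
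- When $(n-2)q<n$, the same criteria with $(\mathrm D_q)$ in place of $(\mathrm D_1)$ govern $L^q$ solutions.

Strengthening the nonlinearity can therefore restore existence. Take $f_+(s)=e^s-1$ and $f_-(s)=s^r$. If $1\le r<1+2/n$, some data have no local solution of any sign. If $r\ge1+2/n$, all data have global solutions.

For odd $f$ the question of [9] has a positive answer in the class of integral solutions. For $L^q$ solutions the answer is positive exactly when $(n-2)q\le n$ (Theorem 6.2). The particular nonlinearities in the non-existence theorem of [9], extended to be odd, admit global $L^q$ solutions for all data in every dimension.

Existence under growth conditions goes back to Weissler [17] and Brezis and Cazenave [2]. The general problem of characterising the $f$ that are solvable for all data in a given class is formulated in [11]. The closest precedent for our results is due to Cazenave, Dickstein, Naumkin and Weissler [4, 5]. For Sobolev-subcritical powers they found sign-changing solutions from certain positive data, with a scale-invariant singularity, that have no non-negative solution. Solvability for all data in a supercritical Lebesgue space is recorded as unknown in [7], even for powers.

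Our solutions exploit the ability of the equation to create mass from nothing. For powers this is visible in the non-uniqueness results of Haraux and Weissler [8] and Torebek [16]; see also [12, 15]. We organise it by an iteration in the spirit of convex integration [6], a method applied to semilinear wave equations in [13]. The localisation of singular times adapts the gluing idea of [3].

Section 2 contains estimates based on positivity, and Section 3 shows that sign is preserved when the divergence condition fails. In Section 4 we construct a family of concentrated supersolutions, which Section 5 uses to turn approximate solutions into exact ones. The main theorems are in Section 6, and Section 7 lists some open problems.

## 2. Estimates based on positivity

We write $B(r)$ for the ball of radius $r$ about the origin, $\mathcal L=\partial_t-\Delta$, and $\Gamma$ for the heat kernel, extended by zero to $t\le0$. For non-decreasing $g\ge0$ we have
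$$\frac{g(\sigma)}\sigma\le2\int_\sigma^{2\sigma}\frac{g(y)}{y^2}\,dy. \tag{2.1}$$
Monotonicity also shows that $g(s)s^{-p}\in L^\theta((1,\infty),ds/s)$ if and only if $(g(2^j)2^{-jp})_{j\ge0}\in\ell^\theta$. Consequently
$$\text{failure of }(\mathrm G_q)\text{ implies }(\mathrm D_1),\text{ and implies }(\mathrm D_q)\text{ if }(n-2)q\le n. \tag{2.2}$$
Finally, for non-negative $w,k\in\mathcal X_T$, iteration and the bound $\mathcal G^{j+1}k\le (t^j/j!)\,\mathcal Gk$ give
$$w\le\mathcal G(\Lambda w+k)\quad\Longrightarrow\quad w\le e^{\Lambda t}\mathcal Gk. \tag{2.3}$$

The first lemma is essentially known [10, 11, 17]. We recall the supersolution argument, as in [14].

**Lemma 2.1.** *If $f_+$ and $f_-$ satisfy $(\mathrm G_q)$, then every $u_0\in L^q$ has a local $L^q$ solution $u$, bounded and classical on compact intervals of positive times. It is global if both also satisfy* (O). *Moreover, $g(|u|)\in\mathcal X_T$ for every non-decreasing, locally Lipschitz $g$ with $g(0)=0$ that satisfies $(\mathrm G_q)$.*

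*Proof.* Let $\bar u=2(S(t)|u_0|^a)^{1/a}$, where $a=1$ if $q=1$ and $1<a<\min(p,q)$ otherwise. We claim that for each such $g$,
$$g(\bar u)\in\mathcal X_T,\qquad \mathcal Gg(\bar u)\le o(1)\,\bar u\quad\text{as }t\to0.$$

If $q=1$, then $g(\bar u)\le b(t)\bar u$ with $b(t)=\sup\{g(\sigma)/\sigma:0<\sigma\le Ct^{-n/2}\}$. This is integrable near $0$ by (2.1) and Fubini's theorem, and the claim follows.

If $q>1$, then $g(s)\le C(s+s^p)$ and $\|\bar u(t)\|_\infty=o(t^{-1/(p-1)})$. Jensen's inequality gives $\mathcal G\bar u\le t\bar u$, while
$$\mathcal G(\bar u^p)\le\bar u^a\int_0^t\|\bar u\|_\infty^{p-a}\,ds\le o(1)\,\bar u .$$
Also $\bar u\in L^\infty(0,T;L^q)$ and $\bar u^p\le\|\bar u\|_\infty^{p-a}\bar u^a\in L^1(0,T;L^{q/a})$. This proves the claim.

Take $g=\max(f_+,f_-)$. For small $T$, the monotone map $u\mapsto S(t)u_0+\mathcal Gf(u)$ preserves $\{|u|\le\bar u\}$. Its iterates starting from $\bar u$ decrease to a solution, and $\|u(t)-S(t)u_0\|_q\to0$ as $t\to0$. The remaining assertions follow from the theory for bounded data and comparison with the ODE. $\square$

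**Lemma 2.2.** *There is $K=K(n)$ with the following property. Let $u\ge0$ be an integral solution, let $f(a)>0$, and put $\ell^2=Ka/f(a)$. If $r\ge\ell$ and $u\ge a$ on $B(r)\times(\tau,\tau+\ell^2)$, then, as long as $u$ exists,*
$$u\ge2a\quad\text{on }B(r+j\ell)\times(\tau+j\ell^2,\tau+(j+1)\ell^2),\qquad j\ge1 .$$

*Proof.* Let $(x,t)$ lie in the cylinder with $j=1$. Then $B(r)$ contains a ball of radius $\ell$ centred within $2\ell$ of $x$. For $y$ in that ball and $\tau<s<\tau+\ell^2/2$ we have $\Gamma(x-y,t-s)\ge c\ell^{-n}$. Hence $u(x,t)\ge c_n\ell^2f(a)=c_nKa$. Take $K=2/c_n$ and use induction. $\square$

**Proposition 2.1.** *If $f_+$ violates $(\mathrm G_q)$, some non-negative $u_0\in L^q$ has no non-negative local integral solution. If $f_+$ violates* (O), *some non-negative $u_0\in L^q$ has no non-negative global integral solution.*

*Proof.* Suppose that $(\mathrm G_q)$ fails and $q>1$. With $\ell$ as in Lemma 2.2, $a^q\ell^n=(Ka^p/f(a))^{n/2}$. We may therefore choose $a_k\to\infty$ with $a_k\ell_k^{n/q}\le2^{-k}$. Put $u_0=C\sum_k a_k\mathbf 1_{B(\ell_k)}\in L^q$. For $C=C(n)$ large, $u\ge S(t)u_0\ge a_k$ on $B(\ell_k)\times(0,\ell_k^2)$. By Lemma 2.2, $u\ge a_k$ wherever $|x|<t/\ell_k$. Since $\ell_k\to0$, this forces $u\equiv\infty$.

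Suppose that $q=1$ and $(\mathrm G_1)$ fails. The sets $\{\Gamma>\sigma\}$ have measure $c\sigma^{-1-2/n}$ and shrink to the origin as $\sigma\to\infty$. So $\int_0^\delta\int_{B(1)}f(m\Gamma)=\infty$ for all $m,\delta>0$. Choose $\tau_k>0$ with
$$\int_0^{1/k}\!\!\int_{B(1)}f\big(2^{-k}\Gamma(x,t+\tau_k)\big)\,dx\,dt\ge k,$$
and put $u_0=\sum_k2^{-k}\Gamma(\cdot,\tau_k)$. Then $f(u)\ge f(S(t)u_0)$ is not integrable on any $B(1)\times(0,T)$.

Suppose that (O) fails. Let $a_j=2^ja_0$ with $f(a_0)>0$, so that $t_*=\sum\ell_j^2<\infty$. Put $r=\max\ell_j$ and $u_0=Ca_0\mathbf 1_{B(r)}$. Lemma 2.2 gives $u\ge a_{j+1}$ on $B(r)$ after time $\ell_0^2+\dots+\ell_j^2$. Thus $u=\infty$ there after time $t_*$. $\square$

For non-negative solutions, this also closes the gap $1+2q/n<k\le q(1+2/n)$ in the growth exponent $k$ left in [9].

## 3. Preservation of sign

The next lemma is a version of the truncation estimate of Boccardo and Gallouët [1] which keeps track of the mass above each level at each time.

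**Lemma 3.1.** *Let $v=S(t)v_0+\mathcal GF\in C([0,T];L^q)$, where $v_0\le0$, $F\in\mathcal X_T$ and $F\le h$ for some non-negative $h\in L^1(\mathbb R^n\times(0,T))$. Put $M_\sigma(t)=\int(v(t)-\sigma)_+\,dx$. Then for every $\sigma>0$,*
$$\sigma^{1+2/n}\,|\{(x,t):v>2\sigma\}|\le C\int_0^TM_\sigma(t)^{2/n}\|h(t)\|_1\,dt .$$

*Proof.* Mollifying in $x$ does not increase the right-hand side. By Fatou's lemma we may therefore assume that $v$ is smooth in $x$, is absolutely continuous in $t$, and tends to zero as $|x|\to\infty$ uniformly in $t$.

Define $\beta$ by $\beta=0$ on $(-\infty,\sigma]$ and $\beta''=\sigma^{-1}\mathbf 1_{(\sigma,2\sigma)}$. Put $Y(t)=\int\beta(v)\,dx\le M_\sigma(t)$ and $\zeta=\min(\beta(v),\sigma/2)$. Since $0\le\beta'\le1$ and $\beta(2\sigma)=\sigma/2$,
$$Y'+\sigma^{-1}\|\nabla\zeta\|_2^2\le\|h\|_1,\qquad Y(0)=0 .$$
The Gagliardo–Nirenberg inequality gives
$$(\sigma/2)^{2+2/n}|\{v(t)>2\sigma\}|\le\int\zeta^{2+2/n}\le C\|\nabla\zeta\|_2^2\|\zeta\|_1^{2/n}\le C\|\nabla\zeta\|_2^2\,Y^{2/n}.$$
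Multiply the differential inequality by $Y^{2/n}$ and integrate in time. $\square$

**Proposition 3.1.** *Let $u$ be an integral solution on $[0,T]$ with $u_0\ge0$. Then $u\ge0$ in each of the following cases:*

1. *$f_-$ violates $(\mathrm D_1)$;*
2. *$u$ is an $L^q$ solution, $(n-2)q<n$, and $f_-$ violates $(\mathrm D_q)$.*

*Proof.* Let $w=\max(-u,0)$ and $h=f_-(w)\in\mathcal X_T$, so that $w\le\mathcal Gh$.

We first check that $h$ is integrable. The function $\mathcal Gh$ is the sum of a bounded function and one in $L^\infty(0,T;L^1)$. So for large $L$ the sets $\{w(t)>L\}$ have uniformly bounded measure, and $k=h\mathbf 1_{\{w>L\}}$ is integrable. Since $h\le\Lambda w+k$ for some $\Lambda$, (2.3) shows that $w$, and hence $h$, is integrable.

Put $m(t)=\int_0^t\|h\|_1$, so that $\|w(t)\|_1\le m(t)$. Let $t_0$ be the largest zero of $m$, and suppose that $t_0<T$. In case 2 let $v=-u$. In case 1 let $v=\mathcal Gh$, and take $q=1$ for the rest of the proof. In both cases Lemma 3.1 applies, $w\le v_+$, and
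$$\epsilon(t):=\sup_{s\le t}\|v_+(s)\|_q^q\to0\quad\text{as }t\downarrow t_0 .$$

For $j\ge0$ put $c_j=f_-(2^{j+2})2^{-jp}$ and $e_j(s)=2^{j(q-1)}M_{2^j}(s)$. Split the integral defining $m(t)$ over the sets $\{w\le2\}$ and $\{2^{j+1}<w\le2^{j+2}\}$. Lemma 3.1 on $[0,t]$ gives
$$m(t)\le C(t-t_0)m(t)+C\int_0^t\|h(s)\|_1\sum_jc_je_j(s)^{2/n}\,ds .$$

If $q=1$, then $(c_j)\in\ell^1$ and $e_j(s)\le\epsilon(t)$. If $q>1$, then $\sum_j e_j(s)\le C\epsilon(t)$, while $(c_j)\in\ell^\infty$ for $n\le2$ and $(c_j)\in\ell^{n/(n-2)}$ for $n\ge3$. In every case, using Hölder's inequality in the last, the sum is at most $C\epsilon(t)^{2/n}$. Hence $m(t)\le m(t)/2$ for $t$ slightly larger than $t_0$, a contradiction. $\square$

## 4. A family of concentrated supersolutions

For $X=(x,t)$ put $|X|=|x|+|t|^{1/2}$. This defines a metric on $\mathbb R^{n+1}$, and $\Gamma\le C|X|^{-n}$, $|\nabla\Gamma|\le C|X|^{-n-1}$. Differential inequalities are understood in distributions. We use Kato's inequality in the following form: if $a,b$ are continuous, $\mathcal La\ge F_a$ and $\mathcal Lb\ge F_b$ with $F_a,F_b\in L^1_{\rm loc}$, then
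$$\mathcal L\min(a,b)\ge\mathbf 1_{\{a<b\}}F_a+\mathbf 1_{\{a\ge b\}}F_b. \tag{4.1}$$

From a distance, the functions below are no larger than the effect of a point source of mass $m$. A fixed fraction of that mass is supplied by the nonlinearity.

**Proposition 4.1.** *Let $g:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, vanish on $[0,1]$, and satisfy $(\mathrm D_q)$. Along a sequence $m\to0$ there are continuous functions $W=W_m\ge0$ on $\mathbb R^{n+1}$ such that, with $C$ depending only on $n$ and $q$:*

- **(i)** $\mathcal LW\ge g(W)$;
- **(ii)** $\iint g(W)\ge m/C$;
- **(iii)** *$W\le Cm|X|^{-n}$ and $|\nabla W|\le Cm|X|^{-n-1}$ for $|X|\ge Cm^{1/n}$;*
- **(iv)** *$\int_{\{W(t)>1\}}W^q\,dx\le\varphi_m(|t|)$, where $\varphi_m$ is non-increasing, $\varphi_m(0)\to0$ and $\int_0^\infty\varphi_m=o(m)$.*

*Proof.* Let $P=\max(p,q)$. In place of (iv) we shall find $s,\rho,\eta$, with $m=s\rho^n$, such that
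$$\|W(t)\|_1\le Cm,\quad \|W(t)\|_q^q\le\eta\quad\text{for all }t,\qquad \|W(t)\|_\infty\le Cm|t|^{-n/2}\quad\text{for }|t|\ge2\rho^2, \tag{4.2}$$
$$\eta\to0,\qquad \eta\rho^2=o(m),\qquad\text{and, if }q>1,\quad s^{P-1}\rho^2\to0. \tag{4.3}$$
These imply (iv). For $q=1$, take $\varphi_m=Cm$ up to time $2\rho^2+Cm^{2/n}$ and zero afterwards; we will have $\rho\to0$. For $q>1$, take $\varphi_m=\eta$ up to time $2\rho^2$ and $\varphi_m=\min\{\eta,\,Cm(mt^{-n/2})^{P-1}\}$ afterwards. Since $n(P-1)/2>1$, its integral is at most $2\eta\rho^2+Cms^{P-1}\rho^2$.

**Case A: $q=1$, or $q>1$ and $\limsup g(s)/s^P=\infty$.**

Since $g$ may increase arbitrarily fast, we arrange for $W$ to attain its maximum $s$ along a flat ridge.

*Scaling.* Let $I(s)=\int_0^sg(y)y^{-2-2/n}\,dy$. For a small constant $\gamma=\gamma(n)$, define $\rho$ by $\rho^2s^{2/n}I(s)=\gamma$. Then $m=s\rho^n=(\gamma/I(s))^{n/2}$.

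If $q=1$, then $m\to0$ and $\rho\to0$ as $s\to\infty$. If $q>1$, the bound $I(s)\ge cg(s/2)s^{-1-2/n}$ gives $s^{P-1}\rho^2\le Cs^P/g(s/2)$, which tends to zero along a sequence $s\to\infty$. Along it, $ms^{q-1}=(s^{p-1}\rho^2)^{n/2}\to0$. In both cases (4.3) holds with $\eta=Cms^{q-1}$.

The function $\tilde g(\sigma)=\rho^2g(s\sigma)/s$ satisfies
$$\int_0^1\tilde g(\sigma)\sigma^{-2-2/n}\,d\sigma=\gamma,\qquad 0<\gamma':=\int_0^1\tilde g\le\gamma .$$
We construct $\tilde W\le1$ with $\mathcal L\tilde W\ge\tilde g(\tilde W)$, and set $W=s\tilde W(x/\rho,t/\rho^2)$.

*Ingredients.* Write $x=(x_1,x')$ and let $U=A\,\Gamma(|x_1|+1,x',t)$. Choose $A=A(n)$ so that $U\ge2$ on
$$\Sigma=\{x_1=0,\ |x'|\le1,\ 1\le t\le2\}.$$
Then $\mathcal LU\ge0$, $\|U(t)\|_1\le A$, $U\le C(1+|X|)^{-n}$ and $|\nabla U|\le C(1+|X|)^{-n-1}$. The set $\mathcal K=\{U\ge1/4\}$ is a compact subset of $\{t>0,\ |x_1|<r\}$ for some $r=r(n)$. Almost everywhere on $\mathcal K$,
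$$|\nabla U|\ge U\,\frac{|x_1|+1}{2t}\ge c_0>0 .$$

Let $\Phi$ be the inverse of
$$\sigma\mapsto\int_0^\sigma\Big(1-\frac1{\gamma'}\int_0^y\tilde g\Big)^{-1/2}dy,\qquad 0\le\sigma\le1 .$$
As $\tilde g$ is non-decreasing, the bracket lies between $1-y$ and $1$. So $\Phi$ is defined on $[0,v_*]$ for some $v_*\in[1,2]$, and
$$\Phi''=-\frac{\tilde g(\Phi)}{2\gamma'},\qquad \sqrt{1-\Phi}\le\Phi'\le1,\qquad \Phi(v_*)=1,\qquad\Phi'(v_*)=0 .$$
By concavity, $v/2\le\Phi(v)\le v$ on $[0,v_*]$. Extend $\Phi$ by $1$ beyond $v_*$.

Fix $C_1$ with $4U\le C_1t^{-n/2}$ for $t>0$. Define $\mu(t)=1$ for $t\le0$, and for $t>0$ let
$$\frac{\mu'}\mu=4\int_0^{\min(1,\,C_1t^{-n/2})}\tilde g(y)y^{-2}\,dy .$$
By Fubini's theorem $\log\mu\le C\gamma$. Fix $\gamma$ so small that $\mu\le2$, $2\gamma\le c_0^2$ and $8\gamma r^2\le1$.

*The supersolution.* Put $V=\mu U$ and $W_1=\Phi(V)$. The singular part of $\mathcal LW_1$ on $\{x_1=0\}$ is non-negative, so
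$$\mathcal LW_1\ge\Phi'(V)\frac{\mu'}\mu V+\mathbf 1_{\{V<v_*\}}\frac{|\nabla V|^2}{2\gamma'}\,\tilde g(W_1).$$
Where $V\le1/2$ we have $\Phi'(V)\ge1/2$, and (2.1) shows that the first term is at least $\tilde g(V)\ge\tilde g(W_1)$. Where $1/2<V<v_*$ we are in $\mathcal K$, and the second term is at least $\tilde g(W_1)$. The right-hand side therefore dominates $\tilde g(W_1)$ wherever $W_1<1$.

On the slab $\{|x_1|<r\}$ put $W_2=\Phi\big(v_*(1-|x_1|/2r)\big)\le1$. This function is $C^2$ because $\Phi'(v_*)=0$, and
$$\mathcal LW_2=\frac{v_*^2}{8\gamma'r^2}\,\tilde g(W_2)\ge\tilde g(W_2).$$
Let $\tilde W=\min(W_1,W_2)$ on the slab and $\tilde W=W_1$ elsewhere. Since $W_2\ge\Phi(1/2)$, we have $\tilde W=W_1$ outside $\mathcal K$. Now (4.1) gives (i). The bounds on $U$ give (iii) and (4.2).

*Proof of* (ii). We have $\tilde W=1$ on $\Sigma$ and $|\nabla\tilde W|\le C$, so $|\{\tilde W>\sigma\}|\ge c(1-\sigma)$ for $0<\sigma<1$. Also $\tilde W\ge\frac12\min(U,\frac12)$, and $U\ge ct^{-n/2}$ when $t\ge1$ and $|x|\le\sqrt t$. Hence $|\{\tilde W>\sigma\}|\ge c\sigma^{-1-2/n}$ for small $\sigma$. Combining these bounds and integrating by parts,
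$$\iint\tilde g(\tilde W)=\int_0^1|\{\tilde W>\sigma\}|\,d\tilde g(\sigma)\ge c\int_0^1(\sigma^{-1-2/n}-1)\,d\tilde g(\sigma)\ge c\gamma .$$
Since $\iint g(W)=m\iint\tilde g(\tilde W)$, this proves (ii).

**Case B: $n\ge3$, $1<q<n/(n-2)$, and $g(s)/s^p$ is bounded.**

This is the only remaining case, and here $q<p=P$. A single scale now supplies too little mass. We combine many scales by placing sources on a Cantor-like set of times.

*Choice of scales.* By $(\mathrm D_q)$ and the converse of Hölder's inequality, there are summable $\epsilon_l\ge0$ with $\sum_{l\ge0} g(2^l)2^{-lp}\epsilon_l^{2/n}=\infty$. Let $\delta=\frac12\min(q-1,p-q)$ and
$$e(\sigma)=\sum_l\epsilon_l\min(\sigma/2^l,\,2^l/\sigma)^\delta .$$
Then $e(2^l)\ge\epsilon_l$, and $\lambda^{-\delta}\le e(\lambda\sigma)/e(\sigma)\le\lambda^\delta$ for $\lambda\ge1$. For $j\ge0$ define $a_j$ and $\ell_j$ by
$$e(a_j)a_j^{1-q}=2^{-j}=a_j\ell_j^n .$$
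Thus $a_j^q\ell_j^n=e(a_j)$, and $2^j\ell_j^2=e(a_j)^{2/n-1}a_j^{q-p}$ decreases to zero. With constants depending only on $n$ and $q$,
$$1+c\le a_{j+1}/a_j\le C,\qquad \sqrt2\le\ell_j/\ell_{j+1}\le C. \tag{4.4}$$
It follows that $\sum e(a_j)<\infty$. The numbers
$$b_j:=g(a_j)\ell_j^2/a_j=g(a_j)a_j^{-p}e(a_j)^{2/n}$$
therefore tend to zero. Moreover $\sum b_j=\infty$, because $[a_j,a_{j+1}]$ contains boundedly many points $2^l$, and at each of them $g(2^l)2^{-lp}\epsilon_l^{2/n}\le Cb_{j+1}$.

Fix a large $i$, and put $m=2^{-i}$, $s=a_i$, $\rho=\ell_i$. For all integers $j<i$, redefine $\ell_j=2^{i-j}\ell_i$, $a_j=m\ell_j^{-n}$ and $b_j=g(a_j)\ell_j^2/a_j$. Then (4.4) holds for all $j\in\mathbb Z$, and
$$N_ja_j\ell_j^n=m,\qquad N_j:=2^{\max(j-i,0)} .$$
For $j<i$ we have $a_j^q\ell_j^n=2^{(j-i)n(q-1)}e(a_i)$. For all $j$ we have $b_j\le C_g(a_j^q\ell_j^n)^{2/n}$. Hence
$$\sum_{j\in\mathbb Z}a_j^q\ell_j^n+\sum_{j<i}b_j+\sup_jb_j\to0\quad\text{as }i\to\infty. \tag{4.5}$$

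*The sources.* For an integer $k>i$, chosen below, let
$$E=\Big\{\tfrac12\sum_{j=i}^{k-1}\omega_j\ell_j^2:\ \omega_j\in\{0,1\}\Big\}\subset[0,\ell_i^2].$$
For $j\le k$, fixing the digits $\omega_l$ with $l<j$ divides $E$ into $N_j$ clusters, said to be of generation $j$. Since $\ell_{l+1}^2\le\ell_l^2/2$, each cluster has diameter at most $\ell_j^2$, and the least elements of different clusters are at least $\ell_j^2$ apart.

For $j\le k$, let $\Omega_j$ be the open $\ell_j$-neighbourhood of $\{0\}\times E$ in $\mathbb R^{n+1}$. Set $\Omega_{k+1}=\emptyset$ and
$$\nu_j=a_j\ell_j^{-2}\mathbf 1_{\Omega_j},\qquad Z=\sum_{j\le k}a_j\mathbf 1_{\Omega_j}.$$
Then $Z\le Ca_l$ on $\Omega_l\setminus\Omega_{l+1}$. We claim that
$$\iint\nu_j\le Cm,\qquad \Gamma*\nu_j\le CZ\qquad(j\le k). \tag{4.6}$$

The set $\Omega_j$ is covered by $N_j$ balls of radius $2\ell_j$, one for each cluster, and each has $\nu_j$-mass at most $Cm/N_j$. This gives the first bound. Let $Q_l$ be the ball of radius $\ell_l$ about a point $X$, so that
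$$\Gamma*\nu_j(X)\le C\sum_{l\in\mathbb Z}\ell_l^{-n}\nu_j(Q_l).$$
For $l\le j$, only boundedly many clusters of generation $l$ contribute to $\nu_j(Q_l)$. Thus $\nu_j(Q_l)\le Cm/N_l=Ca_l\ell_l^n$, and this term vanishes unless $X\in\Omega_{l-2}$. The terms with $l>j$ vanish unless $X\in\Omega_{j-2}$, and their sum is at most $Ca_j\sum_{l>j}(\ell_l/\ell_j)^2\le Ca_j$. This proves (4.6).

*The supersolution.* By (4.4) and (4.6), there is a positive integer $K=K(n,q)$ such that
$$2\,\Gamma*\nu_j\le a_{l+K}\quad\text{on }\Omega_l\setminus\Omega_{l+1},\qquad j,l\le k .$$
Put $\beta_j=g(a_{j+K})\ell_j^2/a_j$. This is comparable to $b_{j+K}$ and does not depend on $k$. Choose $k$ to be the largest integer with $\sum_{j\le k}\beta_j\le1$. By (4.5), $k>i$ when $i$ is large. Define
$$h=\nu_k+\sum_{j\le k}\beta_j\nu_j,\qquad W=\Gamma*h .$$
On $\Omega_l\setminus\Omega_{l+1}$ we have $W\le a_{l+K}$, and so $g(W)\le\beta_l\nu_l\le h$. This is (i).

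If $\beta_j\neq0$, then $a_{j+K}>1$, and hence $\ell_j\le Cm^{1/n}$. So $h$ is bounded, is supported in $\{|X|\le Cm^{1/n}\}$, and has mass at most $Cm$. This gives the continuity of $W$, property (iii), and $\|W(t)\|_1\le Cm$.

Next, $W\le CZ$. Time slices of $\Omega_j$ lie in $B(\ell_j)$. For $|t|\ge2\ell_i^2$ they are empty unless $\ell_j^2\ge|t|/2$, in which case $a_j\le Cm|t|^{-n/2}$. Hence (4.2) holds with $\eta=C\sum_ja_j^q\ell_j^n$. Condition (4.3) follows from (4.5), since $\rho^2/m=2^i\ell_i^2\to0$ and $s^{p-1}\rho^2=e(a_i)^{2/n}\to0$.

*Proof of* (ii). Let $t_0$ be the least element of a cluster of generation $j\le k$. The balls of radius $\ell_k/2$ about its $N_k/N_j$ points are disjoint. So $\nu_k$ gives mass at least $ca_j\ell_j^n$ to $B(\ell_j)\times(t_0-2\ell_j^2,t_0+2\ell_j^2)$. For a suitable positive integer $K'=K'(n,q)$, it follows that
$$W\ge a_{j-K'}\quad\text{on }B(\ell_j)\times(t_0+3\ell_j^2,\,t_0+4\ell_j^2).$$
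For fixed $j$ these $N_j$ cylinders are disjoint, with total measure $v_j=c\,m\ell_j^2/a_j$. As $v_{j+1}\le v_j/2$, we can select, for $j=k,k-1,\dots$, mutually disjoint sets of measure $v_j/2$ on which $W\ge a_{j-K'}$. Therefore
$$\iint g(W)\ge cm\sum_{j\le k}g(a_{j-K'})\frac{\ell_j^2}{a_j}\ge cm\sum_{j\le k-K-K'}\beta_j .$$
By the maximality of $k$ and (4.5), the last sum exceeds $1/2$ for large $i$. $\square$

## 5. From approximate to exact solutions

In this section the exponent $q$ need not be that of the datum.

We call $v$ an *approximate solution* on $[0,T]$ with *defect* $R$ if $f(v)\in\mathcal X_T$, $R\in L^1(\mathbb R^n\times(0,T))$ and
$$v(t)=S(t)u_0+\mathcal G\big(f(v)+R\big)(t).$$
We also require that $v$ and $R$ be bounded on $\mathbb R^n\times[\delta,T]$ for each $\delta>0$, and that $R$ be continuous except at finitely many times. Then $v$ is continuous for $t>0$.

If $z\in C_c^\infty(\mathbb R^n\times(0,T))$, the defect of $v+z$ is
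$$R'=R+\mathcal Lz-\big(f(v+z)-f(v)\big). \tag{5.1}$$
The idea is that $\mathcal Lz$ has integral zero. So if $z\ge0$ and the defect stays non-negative, its $L^1$ norm drops by exactly $\iint(f(v+z)-f(v))$.

**Lemma 5.1.** *Let $f_+$ satisfy $(\mathrm D_q)$, and let $v$ be an approximate solution with $R\ge R_0>0$ on a compact box $\mathcal B\subset\mathbb R^n\times(0,T)$. For every $\epsilon>0$ there is a smooth $z\ge0$, supported in the interior of $\mathcal B$, with*
$$\sup_t\|z(t)\|_q<\epsilon,\qquad \mathcal Lz\ge f(v+z)-f(v)-R_0,\qquad \iint\big(f(v+z)-f(v)\big)\ge\kappa R_0|\mathcal B| .$$
*Here $\kappa\in(0,1)$ depends only on $n$ and $q$.*

*Proof.* Let $L$ bound $|v|$ and $R$ on $\mathcal B$, and let $\Lambda$ be a Lipschitz constant for $f$ on $[-L,7L+12]$. Define $g=0$ on $[0,1]$, $g$ affine on $[1,2]$, and
$$g(\sigma)=f(\sigma+L+4)+L\quad\text{for }\sigma\ge2 .$$
Then $g$ satisfies $(\mathrm D_q)$. Let $W=W_m$ be given by Proposition 4.1, with $m$ small.

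*One cell.* Define $d$ by $R_0d^{n+2}=2C_0m$, where $C_0=C_0(n,q)$ is fixed below. Note that $m^{1/n}=o(d)$. Consider a translate of $Q_d=(-d,d)^n\times(-d^2,d^2)$ inside $\mathcal B$, and use coordinates centred there. Let $\chi\in C_c^\infty(Q_d)$ be the parabolic rescaling of a fixed cut-off, with $0\le\chi\le1$ and $\chi=1$ on $Q_{d/2}$. Put
$$z_1=2e^{\Lambda(t+d^2)}\chi W,\qquad z_2=W+L+4-v,\qquad z=\min(z_1,z_2).$$
For small $m$ we have $2\chi W\le z_1\le3\chi W$, and $W\le1$ outside $Q_{d/2}$. The function $z$ is continuous, non-negative and compactly supported in $Q_d$.

By (iii), $3|W\mathcal L\chi-2\nabla\chi\cdot\nabla W|\le C_0md^{-n-2}$ for a suitable $C_0$. Hence (i) gives
$$\mathcal Lz_1\ge\Lambda z_1-R_0/2,\qquad \mathcal Lz_2\ge g(W)-f(v)-L .$$
Where $z_1<z_2$ we have $W<2L+4$, so $z_1\le6L+12$ and $\Lambda z_1\ge f(v+z_1)-f(v)$. Where $z_1\ge z_2$ we have $W\ge2$, so $g(W)-L=f(v+z_2)$. By (4.1),
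$$\mathcal Lz\ge f(v+z)-f(v)-\tfrac12R_0\mathbf 1_{Q_d}. \tag{5.2}$$

Where $W\ge2L+4$ we have $z=z_2$. Also $|\{W>1\}|\le Cm^{1+2/n}$ by (iii). Thus (ii) gives, for small $m$,
$$\iint\big(f(v+z)-f(v)\big)\ge\iint g(W)-O(m^{1+2/n})\ge4\kappa R_0|Q_d|, \tag{5.3}$$
with $\kappa=\kappa(n,q)$.

Integrating (5.2) over $\mathbb R^n\times(t,\infty)$ gives $\|z(t)\|_1\le R_0|Q_d|$. As $z\le3W$, (iv) yields
$$\|z(t)\|_q^q\le3^{q}\big(R_0|Q_d|+\varphi_m(|t|)\big). \tag{5.4}$$

*Many cells.* Fill the spatial base of $\mathcal B$, up to measure $O(d)$, with $N=O(d^{-n})$ disjoint cubes of side $2d$. Above the $j$-th cube, stack the cells centred at the times $2d^2(l+j/N)$, $l\in\mathbb Z$, and keep those inside $\mathcal B$. For small $m$ they fill at least half of $\mathcal B$. Now let $z$ be the sum of the functions constructed in these cells.

At any time $t$, the local time coordinates in the $N$ columns are equally spaced, with spacing $2d^2/N$. Since $\varphi_m$ is non-increasing, (5.4) gives
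$$\|z(t)\|_q^q\le O(d^2)+3^q\Big(2\varphi_m(0)+\frac N{d^2}\int_0^\infty\varphi_m\Big).$$
This tends to zero uniformly in $t$, because $N/d^2=O(1/m)$.

Fix a small $m$ and mollify $z$ in space and time. Both $z$ and $f(v+z)-f(v)$ are continuous with compact support, so their mollifications converge uniformly. The margins in (5.2) and (5.3) then give the result. $\square$

**Proposition 5.1.** *Let $v$ be an approximate solution on $[0,T]$. Suppose that both $f_+$ and $f_-$ satisfy $(\mathrm D_q)$, or that $f_+$ does and $R\ge0$. For every $\epsilon>0$ there is an almost classical integral solution $u$ with*
$$u-v\in C([0,T];L^q),\qquad\sup_t\|u(t)-v(t)\|_q\le\epsilon,\qquad u(0)=v(0),\quad u(T)=v(T).$$

*Proof.* Suppose that $R$ vanishes for times outside a finite union $J$ of closed intervals; initially $J=[0,T]$. We describe two operations. Each leaves $v$ unchanged outside $J$ and at $t=0,T$, changes it arbitrarily little in $C([0,T];L^q)$, and preserves the condition $R\ge0$ if it holds.

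*Reducing the defect.* Choose finitely many disjoint compact boxes, on each of which $R$ is continuous and non-zero, such that
$$\sum_{\mathcal B}|\mathcal B|\min_{\mathcal B}|R|\ge\tfrac12\|R\|_{L^1}.$$
Apply Lemma 5.1 in each box. Where $R<0$, apply it to $-v$ and the nonlinearity $s\mapsto-f(-s)$. Call the result $v'$. By (5.1), $R'R\ge0$ in each box, and so
$$\|R'\|_{L^1}=\|R\|_{L^1}-\|f(v')-f(v)\|_{L^1}\le(1-\kappa/2)\|R\|_{L^1}.$$

*Localising the defect in time.* Fix a small $t_1>0$. Let $\Lambda\ge1$ be a Lipschitz constant for $f$ on $[-M-1,M+1]$, where $M=\sup_{t\ge t_1}\|v(t)\|_\infty$. Divide $J\cap[t_1,T]$ into intervals $[a,b]$ of length at most $\tau$.

On each interval, let $\tilde v$ be the bounded solution of the equation with $\tilde v(a)=v(a)$, and put $y=v-\tilde v$. For small $\tau$, comparison shows that $\tilde v$ exists on $[a,b]$, that $y\ge0$ if $R\ge0$, and that
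$$\|y(t)\|_\infty\le C\tau\le1,\qquad\|y(t)\|_1\le e^{\Lambda\tau}\int_a^b\|R\|_1 .$$
Let $\theta=1$ on $[a,b-\delta]$, decreasing linearly to $0$ at $b$, where $\delta<\min(b-a,1/\Lambda)$. Replace $v$ by $v'=v-\theta y$. The new defect vanishes on $(a,b-\delta)$. On $(b-\delta,b)$ it equals
$$(1-\theta)R+y/\delta+\big[(1-\theta)f(v)+\theta f(\tilde v)-f(v')\big].$$
The bracket has modulus at most $\Lambda|y|$, so the defect remains non-negative if $R\ge0$.

Choose $t_1$, then $\tau$, then $\delta$ small. We obtain
$$\|R'\|_{L^1}\le(1+\kappa/4)\|R\|_{L^1},\qquad\|f(v')-f(v)\|_{L^1}\le\|R\|_{L^1},$$
and $R'$ vanishes outside a finite union $J'\subset J$ of closed intervals of arbitrarily small total length.

*Iteration.* Alternating the two operations, and starting from $v_0=v$, gives approximate solutions $v_j$ with
$$\|R_j\|_{L^1}\le(1-\kappa/4)^j\|R\|_{L^1},\qquad \|f(v_{j+1})-f(v_j)\|_{L^1}\le2\|R_j\|_{L^1},\qquad \sup_t\|v_{j+1}-v_j\|_q\le2^{-j-1}\epsilon .$$
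The corresponding sets $J_j$ decrease, and $|J_j|\to0$. So $v_j-v$ converges in $C([0,T];L^q)$ to a limit $u-v$. Also $f(v_j)-f(v)$ converges in $L^1$, and passing to an almost everywhere convergent subsequence identifies its limit as $f(u)-f(v)$. Thus $u$ is an integral solution.

Outside $J_j$ we have $u=v_j$ and $R_j=0$. Hence $u$ is almost classical, with exceptional set $\{0\}\cup\bigcap_j J_j$. $\square$

## 6. Existence and non-existence of solutions

We begin with the case in which the divergence condition holds at both ends. The unbounded part of the datum can then be removed at the price of an integrable defect.

**Lemma 6.1.** *Let $r\in\{1,q\}$, and let both $f_+$ and $f_-$ satisfy $(\mathrm D_r)$. Then every $u_0\in L^q$ has an almost classical global integral solution. If $r=q$, it is an $L^q$ solution.*

*Proof.* Choose $\delta>0$ so small that the bounded $L^q$ solution $v_0$ with datum $u_0\mathbf 1_{\{|u_0|\le\delta\}}$ exists on $[0,1]$. For $k\ge1$ let $\phi_k=u_0\mathbf 1_{\{k\delta<|u_0|\le(k+1)\delta\}}$. Then $\psi=\sum|\phi_k|$ belongs to $L^1\cap L^q$.

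Take a smooth non-increasing $\theta$ with $\theta(0)=1$ and $\theta=0$ on $[1,\infty)$. For a sequence $1\ge\tau_k\downarrow0$, put
$$v=v_0+\sum_{k\ge1}\theta(t/\tau_k)S(t)\phi_k .$$
The series converges in $C([0,1];L^q)$ and is a finite sum away from $t=0$. Also $v(0)=u_0$.

For $t\ge\tau_{k+1}$ we have $|v-v_0|\le\min\{(k+1)\delta,\,S(t)\psi\}$. So for such $t$, $\|f(v(t))-f(v_0(t))\|_1\le\Lambda_k$, with $\Lambda_k$ independent of the sequence $(\tau_j)$. Choose that sequence with $\sum\Lambda_k\tau_k<\infty$. Then the defect
$$R=\sum_k\tau_k^{-1}\theta'(t/\tau_k)S(t)\phi_k-\big(f(v)-f(v_0)\big)$$
has $L^1$ norm at most $\|\psi\|_1+\sum\Lambda_k\tau_k$. Thus $v$ is an approximate solution.

Proposition 5.1, with exponent $r$, gives a solution on $[0,1]$ with $u(1)=v(1)\in L^q$. Repeat the construction on $[1,2]$, $[2,3]$, and so on. $\square$

**Theorem 6.1.** *Let $f$ satisfy* (H2), *and let $n\ge1$ and $1\le q<\infty$.*

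- **(a)** *Every $u_0\in L^q(\mathbb R^n)$ has a local integral solution if and only if $f_+$ and $f_-$ both satisfy $(\mathrm G_q)$ or both satisfy $(\mathrm D_1)$.*
- **(b)** *Every $u_0\in L^q(\mathbb R^n)$ has a global integral solution if and only if, for each choice of sign, $f_\pm$ satisfies both $(\mathrm G_q)$ and* (O), *or $f_\mp$ satisfies $(\mathrm D_1)$.*
- **(c)** *If $(n-2)q<n$, then* (a) *and* (b) *hold for $L^q$ solutions, with $(\mathrm D_q)$ in place of $(\mathrm D_1)$.*

*Whenever these conditions hold, the solutions can be chosen almost classical.*

*Proof.* Write (D) for $(\mathrm D_1)$ in (a) and (b), and for $(\mathrm D_q)$ in (c). By (2.2), a function that violates (D) satisfies $(\mathrm G_q)$. Replacing $u$ by $-u$ interchanges $f_+$ and $f_-$.

*Necessity.* Suppose that the local criterion fails. Then one of $f_\pm$ violates $(\mathrm G_q)$ and one violates (D), and these cannot be the same one. So we may assume that $f_+$ violates $(\mathrm G_q)$ and $f_-$ violates (D). If the global criterion fails, we may likewise assume that $f_+$ violates $(\mathrm G_q)$ or (O), and that $f_-$ violates (D).

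In either case, Proposition 3.1 shows that every solution with non-negative datum is non-negative. Proposition 2.1 supplies a non-negative datum with no such solution.

*Sufficiency.* The local statement follows from Lemmas 2.1 and 6.1. So does the global statement if neither or both of $f_\pm$ satisfy (D).

Suppose then that only $f_+$ satisfies (D). The global criterion says that $f_+$ satisfies $(\mathrm G_q)$ and (O), and we know that $f_-$ satisfies $(\mathrm G_q)$. Let $\tilde f=\max(f,f(-1))$, and let $v$ be the global solution for $\tilde f$ given by Lemma 2.1. Its defect with respect to $f$ is $R=\tilde f(v)-f(v)$, and
$$0\le R\le f_-(|v|)\mathbf 1_{\{|v|>1\}} .$$
Here $f_-(|v|)\in\mathcal X_T$, and the sets $\{|v(t)|>1\}$ have bounded measure for $t\le T$. So $R$ is integrable on bounded time intervals. Apply Proposition 5.1 on each interval $[j,j+1]$ and join the resulting solutions. $\square$

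We now return to the Osgood question.

**Theorem 6.2.** *Let $n\ge1$ and $1\le q<\infty$.*

- **(a)** *If $f$ is odd and satisfies* (H2), *every $u_0\in L^q$ has a local integral solution. All data have global integral solutions if and only if $f_+$ satisfies* (O) *or $(\mathrm D_1)$.*
- **(b)** *If in addition $(n-2)q\le n$, every $u_0\in L^q$ has a local $L^q$ solution, and a global one when* (O) *holds.*
- **(c)** *If $(n-2)q>n$, there are an odd $f$ satisfying* (H2) *and* (O), *and a non-negative $u_0\in L^q$, such that no integral solution of any sign belongs to $L^q(\mathbb R^n\times(0,T))$ for any $T>0$. In particular, there is no local $L^q$ solution.*

*Proof.* Part (a) follows from Theorem 6.1 and (2.2). For (b), use Lemma 2.1 if $(\mathrm G_q)$ holds. Otherwise $(\mathrm D_q)$ holds by (2.2), and Lemma 6.1 applies.

In (c) we have $p<q$. Fix $k\in(p,q)$. We use a staircase like that of [9], with much longer steps. Let $a_1=1$ and $a_{i+1}=4\exp(a_i^k)$. Let $f$ be odd and continuous, with
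$$f(s)=s^k\ \text{ on }[0,1],\qquad f=a_i^k\ \text{ on }[a_i,a_{i+1}/2],\qquad f\text{ affine on }[a_{i+1}/2,a_{i+1}].$$
Since $a_{i+1}/2-a_i\ge a_i^k$, condition (O) holds. Since $k>p$, condition $(\mathrm G_q)$ fails. Also $f(s)\le(2s)^k$ for $s\ge0$. Considering $s\le a_{i+1}/2$ and $s>a_{i+1}/2$ separately, we find that for every $i$,
$$f(s)\le2a_i^{k-1}s+2^qa_{i+1}^{k-q}s^q,\qquad s\ge0 .$$

Let $u\in L^q(\mathbb R^n\times(0,T))$ be an integral solution with $u_0\ge0$, and put $w=\max(-u,0)$. Then $w\le\mathcal Gf(w)$, so (2.3) gives
$$\|w(t)\|_1\le2^q\exp\big(2Ta_i^{k-1}-(q-k)a_i^k\big)\iint w^q .$$
Letting $i\to\infty$ shows that $u\ge0$. Proposition 2.1 now supplies the required datum. $\square$

The nonlinearities in the non-existence theorem of [9] satisfy $\limsup f(s)/s^k>0$ with $k>q(1+2/n)\ge\max(p,q)$. They therefore satisfy $(\mathrm D_q)$ in every dimension. By Lemma 6.1, their odd extensions have global $L^q$ solutions for all data, including the data for which [9] excludes a non-negative solution. The same is true of $f(u)=\sinh u$, for all $n$ and $q$.

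## 7. Discussion

For a monotone source, an obstruction to solvability at one end of the real line survives exactly when the other end is too weak to destroy the preservation of sign. Proposition 3.1 and Proposition 5.1 locate this transition at the divergence condition.

Existence obtained in this way comes without uniqueness. Suppose that $f_+$ satisfies $(\mathrm D_q)$. Apply Proposition 5.1 to the solution of $\mathcal Lv=f(v)+R$, $v(0)=0$, where $R\ge0$ is a small non-zero test function. This gives a non-zero $L^q$ solution with zero datum. Together with Proposition 3.1, it shows that when $(n-2)q<n$ the zero solution is unique among $L^q$ solutions if and only if neither $f_+$ nor $f_-$ satisfies $(\mathrm D_q)$.

We leave two problems open. First, the characterisation for integral solutions covers all $n$ and $q$, but that for $L^q$ solutions requires $(n-2)q<n$. Outside this range Lemma 6.1 still gives a sufficient condition. For $(n-2)q>n$, the example in Theorem 6.2(c) shows that the exponent $q$ in $(\mathrm D_q)$ cannot be lowered. We do not have a necessary and sufficient condition there.

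Second, our solutions may be singular on a closed null set of times. We do not know for which $f$ this set can always be reduced to the initial time.

## References

1. L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).
2. H. Brezis, T. Cazenave, A nonlinear heat equation with singular initial data, *J. Anal. Math.* 68 (1996).
3. T. Buckmaster, M. Colombo, V. Vicol, Wild solutions of the Navier–Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1, *J. Eur. Math. Soc.* 24 (2022).
4. T. Cazenave, F. Dickstein, I. Naumkin, F. B. Weissler, Sign-changing self-similar solutions of the nonlinear heat equation with positive initial value, arXiv:1706.01403.
5. T. Cazenave, F. Dickstein, I. Naumkin, F. B. Weissler, Perturbations of self-similar solutions, arXiv:1805.04466.
6. C. De Lellis, L. Székelyhidi, The Euler equations as a differential inclusion, *Ann. of Math.* 170 (2009).
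7. I. Glogić, M. Hofmanová, T. Lange, E. Luongo, Non-uniqueness of mild solutions to supercritical heat equations, arXiv:2501.17032.
8. A. Haraux, F. B. Weissler, Non-uniqueness for a semilinear initial value problem, *Indiana Univ. Math. J.* 31 (1982).
9. R. Laister, J. C. Robinson, M. Sierżęga, Non-existence of local solutions for semilinear heat equations of Osgood type, *J. Differential Equations* 255 (2013); arXiv:1303.7183.
10. R. Laister, J. C. Robinson, M. Sierżęga, A. Vidal-López, A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33 (2016).
11. R. Laister, M. Sierżęga, Well-posedness of semilinear heat equations in $L^1$, arXiv:1911.10530.
12. W.-M. Ni, P. Sacks, Singular behavior in nonlinear parabolic equations, *Trans. Amer. Math. Soc.* 287 (1985).
13. P. Qu, M. Zhang, Sharp non-uniqueness of weak solutions to the semilinear wave equation, arXiv:2609.15442.
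14. J. C. Robinson, M. Sierżęga, Supersolutions for a class of semilinear heat equations, arXiv:1111.0258.
15. E. Terraneo, Non-uniqueness for a critical non-linear heat equation, *Comm. Partial Differential Equations* 27 (2002).
16. B. T. Torebek, Nonuniqueness and failure of positivity preservation for doubly critical semilinear heat equations, arXiv:2610.40315.
17. F. B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, *Indiana Univ. Math. J.* 29 (1980).
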